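# Tight Homomorphisms and Parallel Sets in Hermitian Symmetric Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the structure theorem of Burger, Iozzi and Wienhard for tight homomorphisms. It rests on the fact that the parallel set of a geodesic in a Hermitian symmetric space is never tight, which we deduce from a commutator identity. The proof uses no boundary theory, root systems or classification, and it does not need the value of the norm of the Kähler class.

## 1. Introduction

Let $G$ be a connected reductive Lie group with compact center whose symmetric space $\mathcal X$ is Hermitian. Following [BIW1], we say that $G$ is *of type (RH)*; every semisimple group of Hermitian type is an example. Fix an invariant complex structure $J$ on $\mathcal X$, and normalize the metric to have minimal holomorphic sectional curvature $-1$ on each irreducible factor. If $\omega$ is the Kähler form, set
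$$c(x,y,z):=\frac1{2\pi}\int_{\Delta(x,y,z)}\omega ,$$
where $\Delta(x,y,z)$ is any smooth triangle with geodesic sides and vertices $x,y,z$. The function $c$ is bounded [DT, CØ], so its restriction to an orbit defines a class $\kappa^{\rm b}_G\in{\rm H}^2_{\rm cb}(G,\mathbb R)$, the *bounded Kähler class*. This class does not depend on the choice of a base point.

**Definition 1.** A continuous homomorphism $\rho$ from a locally compact group to $G$ is *tight* if $\|\rho^*\kappa^{\rm b}_G\|=\|\kappa^{\rm b}_G\|$.

Maximal representations of surface groups and of complex hyperbolic lattices are tight. Their study in [BIW2, Po] uses the following theorem, which is Theorem 7.1 of [BIW1] and contains Theorem 3 of that paper.

**Theorem 2** (Burger–Iozzi–Wienhard). *Let $\mathbf G$ be a connected linear algebraic $\mathbb R$-group with $G=\mathbf G(\mathbb R)^\circ$ of type (RH), and let $\rho:L\to G$ be a tight homomorphism of a locally compact group. Write $\mathbf H$ for the Zariski closure of $\rho(L)$ and $H=\mathbf H(\mathbb R)^\circ$. Then:*

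1. *$\mathbf H$ is reductive.*
2. *$H$ has compact centralizer in $G$.*
3. *$H$ is of type (RH); in particular its symmetric space $\mathcal Y$ is Hermitian.*
4. *Exactly one $H$-invariant complex structure on $\mathcal Y$ makes the inclusion $H\to G$ tight and positive.*

Positivity has the following meaning. Once a complex structure on $\mathcal Y$ is chosen, the Kähler forms of its irreducible factors define linearly independent classes $\kappa^{\rm b}_{H,i}$. The inclusion is *positive* if $\kappa^{\rm b}_G|_H$ is a combination of them with nonnegative coefficients.

The difficult assertion is (2). In [BIW1] it is reduced, by means of diagonal disks, to the case of a tightly embedded Poincaré disk. That embedding is extended to the boundary of the bounded domain realization of $\mathcal X$. The Clerc–Ørsted description of ideal triangles of maximal area [CØ], together with a theorem of Loos on asymptotic rays, then shows that the centralizer fixes a triple in the Shilov boundary whose stabilizer is compact. An earlier version of the theorem appears in [Wi].

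Our proof takes place inside $\mathcal X$. As in [BIW1], we first pass from homomorphisms to subspaces.

**Definition 3.** A complete totally geodesic submanifold $\mathcal Y\subset\mathcal X$ is *tight* if $\sup_{\mathcal Y^3}c=\sup_{\mathcal X^3}c$.

The *parallel set* of a geodesic is the union of all geodesics parallel to it. Theorem 2 will follow from:

**Theorem 4.** *The parallel set of a geodesic in $\mathcal X$ is never tight.*

The reason is as follows. Let $X$ be tangent to the geodesic, and remove from the parallel set the Riemannian factor tangent to the kernel of the restriction of $\omega$. This loses no area. Because $(\operatorname{ad}X)^2$ and $(\operatorname{ad}JX)^2$ commute, the remaining factor centralizes $JX$ as well as $X$. We can therefore form its product, inside $\mathcal X$, with a subspace tangent to both $X$ and $JX$. This product contains triangles of larger area.

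**Example 5.** In ${\rm Sp}(2n,\mathbb R)$, let $X$ have centralizer ${\rm GL}(k,\mathbb R)\times{\rm Sp}(2n-2k,\mathbb R)$. The first factor carries no area, and the construction replaces it by ${\rm Sp}(2k,\mathbb R)$.

The closest earlier argument known to us is due to Hamlet and Pozzetti [HP, §3]. They observe, by comparing ranks, that $\mathfrak{gl}(k)\oplus\mathfrak{su}(m-k,n-k)$ is not tight in $\mathfrak{su}(m,n)$. Theorem 4 is a general form of this observation. The splitting of Levi subgroups seen in Example 5 is classical [WK], but we do not use that theory. The identity behind the commutation is also classical: it is familiar from Kostrikin's work [Ko] and as the first axiom of Jordan pairs [Lo]. From [BIW1] we take the reduction to a semisimple subgroup, the idea of discarding factors that carry no area, and the choice of signs in (4). All of these steps are proved below.

Apart from textbook Lie theory and the boundedness of $c$, which is needed to state the theorem, we quote only two general properties of bounded cohomology (Proposition 2.1) and Mostow's theorem on Cartan involutions. The results of [BIW1] on Shilov boundaries are neither used nor reproved.

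## 2. The Bounded Kähler Class

### 2.1. Continuous Bounded Cohomology

For a locally compact group $M$, the space ${\rm H}^\bullet_{\rm cb}(M,\mathbb R)$ is computed from the bounded continuous left invariant functions on $M^{\bullet+1}$. The seminorm of a class is the infimum of the sup norms of its representatives, so pullbacks do not increase it.

**Proposition 2.1** ([Mon, Proposition 8.6.2 and Corollary 8.5.2]). *Let $M$ be locally compact and second countable.*

1. *Restriction to a closed subgroup of finite index preserves the seminorm.*
2. *If $R$ is a closed amenable normal subgroup, the pullback ${\rm H}^\bullet_{\rm cb}(M/R,\mathbb R)\to{\rm H}^\bullet_{\rm cb}(M,\mathbb R)$ is an isometric isomorphism.*

### 2.2. Groups of Type (RH)

We use [He] as a general reference. A point $x_0\in\mathcal X$ determines a compact stabilizer $K$, a Cartan involution $\theta$, and decompositions $\mathfrak g=\mathfrak k\oplus\mathfrak p$ and $G=K\exp\mathfrak p$. Choose an invariant symmetric bilinear form $B$ on $\mathfrak g$ which is negative definite on $\mathfrak k$, equals the metric on $\mathfrak p=T_{x_0}\mathcal X$, and satisfies $B(\mathfrak k,\mathfrak p)=0$. For the inner product $\langle U,V\rangle:=-B(U,\theta V)$ we have
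$$(\operatorname{ad}U)^*=-\operatorname{ad}\theta U .$$
Thus $\operatorname{ad}U$ is self-adjoint for $U\in\mathfrak p$ and skew-adjoint for $U\in\mathfrak k$.

The complex structure is $J=\operatorname{ad}Z|_{\mathfrak p}$ for some $Z$ in the center of $\mathfrak k$, and
$$\omega(U,V)=\langle JU,V\rangle=B(Z,[U,V])\qquad(U,V\in\mathfrak p).$$
(The opposite sign convention for Kähler forms gives the same notions of tightness and positivity.) Moreover $J$ is the restriction to $\mathfrak p$ of the automorphism $\operatorname{Ad}\exp(\frac\pi2Z)$. Hence, for $U,V\in\mathfrak p$,
$$[U,V]=0\quad\Longrightarrow\quad\omega(U,V)=0\ \text{ and }\ [JU,JV]=0.\tag{2.1}$$

Definitions 1 and 3 are linked by the following known fact. The Appendix proves it by a short averaging argument.

**Proposition 2.2.** $\ \|\kappa^{\rm b}_G\|=\sup_{\mathcal X^3}c$.

## 3. Kähler Area and Lie Triple Systems

A *Lie triple system* is a subspace $\mathfrak q\subset\mathfrak p$ with $[[\mathfrak q,\mathfrak q],\mathfrak q]\subset\mathfrak q$. The complete totally geodesic submanifolds through $x_0$ are the sets $\mathcal X_{\mathfrak q}:=\exp(\mathfrak q)x_0$, and $\mathcal X_{\mathfrak q}$ is an orbit of the group generated by $\exp\mathfrak q$. Put
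$$A(\mathfrak q):=\sup\{c(x,y,z):\ x,y,z\in\mathcal X_{\mathfrak q}\}.$$
This is a finite, nonnegative and nondecreasing function of $\mathfrak q$. We call $\mathfrak q$ *tight* if $\mathcal X_{\mathfrak q}$ is, that is, if $A(\mathfrak q)=A(\mathfrak p)$.

**Lemma 3.1.**

1. *$A(\mathfrak q)=0$ if and only if $\omega|_{\mathfrak q}=0$.*
2. *If $\mathfrak q_1,\mathfrak q_2$ are orthogonal Lie triple systems with $[\mathfrak q_1,\mathfrak q_2]=0$, then $A(\mathfrak q_1\oplus\mathfrak q_2)=A(\mathfrak q_1)+A(\mathfrak q_2)$.*

*Proof.* (1) If $\omega|_{\mathfrak q}=0$, then $\omega$ vanishes on $\mathcal X_{\mathfrak q}$ by homogeneity. Otherwise choose $U,V\in\mathfrak q$ with $\omega(U,V)>0$. Then
$$c\big(x_0,\exp(tU)x_0,\exp(tV)x_0\big)=\frac{t^2}{4\pi}\,\omega(U,V)+O(t^3),$$
which is positive for small $t>0$.

(2) The sum $\mathfrak q_1\oplus\mathfrak q_2$ is a Lie triple system by the Jacobi identity. The groups $G_i$ generated by $\exp\mathfrak q_i$ commute, so
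$$\mathcal X_{\mathfrak q_1}\times\mathcal X_{\mathfrak q_2}\to\mathcal X_{\mathfrak q_1\oplus\mathfrak q_2},\qquad(g_1x_0,g_2x_0)\mapsto g_1g_2x_0\qquad(g_i\in G_i)$$
is well defined and $G_1\times G_2$-equivariant. In exponential coordinates it is $(U,V)\mapsto U+V$, hence it is a diffeomorphism. The spaces $\mathfrak q_1,\mathfrak q_2$ are orthogonal for the metric and, by (2.1), for $\omega$. By equivariance, the metric and $\omega$ are therefore everywhere the sums of their restrictions to the two factors. Geodesics of a Riemannian product project to geodesics, so
$$c(x,y,z)=c(x_1,y_1,z_1)+c(x_2,y_2,z_2).$$
The two triples on the right can be chosen independently. ∎

For a Lie triple system $\mathfrak q$, let
$$\mathfrak q^0:=\{U\in\mathfrak q:\ \omega(U,\mathfrak q)=0\},$$
and let $\mathfrak q'$ be the orthogonal complement of $\mathfrak q^0$ in $\mathfrak q$.

**Lemma 3.2.** *The spaces $\mathfrak q^0$ and $\mathfrak q'$ are commuting Lie triple systems, and $A(\mathfrak q')=A(\mathfrak q)$.*

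*Proof.* The action of $[\mathfrak q,\mathfrak q]\subset\mathfrak k$ preserves $\mathfrak q$, $\omega$ and the metric. It therefore preserves $\mathfrak q^0$ and $\mathfrak q'$, so both are Lie triple systems. Let $U\in\mathfrak q^0$, $V\in\mathfrak q'$ and $W=[U,V]\in\mathfrak k$. Since $[W,U]\in\mathfrak q^0$, we have $B(W,W)=B([W,U],V)=0$, and thus $W=0$. Lemma 3.1 now gives $A(\mathfrak q)=A(\mathfrak q^0)+A(\mathfrak q')=A(\mathfrak q')$. ∎

## 4. Structure Theorem for Tight Subspaces

This section proves Theorem 4 and the following consequence of it.

**Theorem 4.1.** *Let $\mathfrak q$ be a tight Lie triple system. Then:*

1. *No nonzero vector of $\mathfrak p$ commutes with $\mathfrak q$.*
2. *The restriction of $\omega$ to $\mathfrak q$ is nondegenerate.*

### 4.1. A Commutator Identity

**Lemma 4.2.** *For every $X\in\mathfrak p$, the operators $(\operatorname{ad}X)^2$ and $(\operatorname{ad}JX)^2$ commute.*

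*Proof.* The operator $\operatorname{ad}Z$ is diagonalizable on $\mathfrak g_{\mathbb C}$, with eigenvalues in $\{-i,0,i\}$. Write $X=X_++X_-$ with $JX_\pm=\pm iX_\pm$, and put $e=\operatorname{ad}X_+$, $f=\operatorname{ad}X_-$. These operators shift the eigenvalues of $\operatorname{ad}Z$ by $i$ and $-i$, so $e^3=f^3=0$. Consequently
$$0=\operatorname{ad}(e^3X_-)=[e,[e,[e,f]]]=3(efe^2-e^2fe)=3\,[ef+fe,\,e^2].$$
By symmetry, $ef+fe$ also commutes with $f^2$. The lemma follows, since
$$(\operatorname{ad}X)^2=(ef+fe)+(e^2+f^2),\qquad(\operatorname{ad}JX)^2=(ef+fe)-(e^2+f^2).\qquad∎$$

### 4.2. Parallel Sets

*Proof of Theorem 4.* Take $x_0$ on the geodesic and let $X\in\mathfrak p\setminus\{0\}$ be tangent to it. The parallel set is $\mathcal X_{\mathfrak m}$, where $\mathfrak m$ is the Lie triple system
$$\mathfrak m:=\{U\in\mathfrak p:\ [X,U]=0\}=\mathfrak p\cap\ker(\operatorname{ad}X)^2 .$$

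We claim that $JX$ commutes with $\mathfrak m'$. The self-adjoint operator $Q:=(\operatorname{ad}JX)^2$ preserves $\mathfrak p$, hence preserves $\mathfrak m$ by Lemma 4.2. It vanishes on $J\mathfrak m$ by (2.1). For $U,V\in\mathfrak m$ we thus have
$$\omega(V,QU)=\langle JV,QU\rangle=\langle QJV,U\rangle=0,$$
so that $Q\mathfrak m\subset\mathfrak m^0$. If $U\in\mathfrak m'$, it follows that $\|[JX,U]\|^2=\langle QU,U\rangle=0$, which proves the claim.

Now set
$$\mathfrak c:=\{V\in\mathfrak p:\ [V,\mathfrak m']=0\ \text{ and }\ \langle V,\mathfrak m'\rangle=0\}.$$
The elements of $[\mathfrak c,\mathfrak c]\subset\mathfrak k$ act as skew-adjoint derivations vanishing on $\mathfrak m'$. They therefore preserve $\mathfrak c$, so $\mathfrak c$ is a Lie triple system. Both $X$ and $JX$ commute with every $U\in\mathfrak m'$, and (2.1) gives
$$\langle JX,U\rangle=\omega(X,U)=0,\qquad\langle X,U\rangle=\omega(U,JX)=0 .$$
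Hence $X,JX\in\mathfrak c$. As $\omega(X,JX)=\|X\|^2\neq0$, we have $A(\mathfrak c)>0$. By Lemmas 3.2 and 3.1,
$$A(\mathfrak m)=A(\mathfrak m')<A(\mathfrak m')+A(\mathfrak c)=A(\mathfrak m'\oplus\mathfrak c)\le A(\mathfrak p).\qquad∎$$

*Proof of Theorem 4.1.* (1) If $X\in\mathfrak p\setminus\{0\}$ commuted with $\mathfrak q$, then $\mathfrak q\subset\mathfrak m$ in the notation above. This would give $A(\mathfrak q)\le A(\mathfrak m)<A(\mathfrak p)$.

(2) By Lemma 3.2, $\mathfrak q'$ is tight and commutes with $\mathfrak q^0$. Applying (1) to $\mathfrak q'$ gives $\mathfrak q^0=0$. ∎

## 5. Structure Theorem for Tight Homomorphisms

We now prove Theorem 2, by attaching a tight Lie triple system to $\rho$ and applying Theorem 4.1 to it. Write $\kappa=\kappa^{\rm b}_G$.

### 5.1. Reduction to a Tight Subspace

The Levi decomposition gives $H=SR$. Here $S$ is the product of the noncompact almost simple factors of a Levi subgroup, and $R$ is the product of the radical and the compact factors. The subgroup $R$ is closed, normal and amenable. The subgroup $S$ is closed with finite center, being a connected semisimple linear group.

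The groups $H/R$ and $S/(S\cap R)$ are isomorphic. Applying Proposition 2.1(2) to both quotients, we get $\|\kappa|_H\|=\|\kappa|_S\|$. The group $H_1:=\mathbf H(\mathbb R)\cap G$ contains $\rho(L)$, and contains $H$ with finite index. Tightness and Proposition 2.1(1) therefore give
$$\|\kappa\|=\|\rho^*\kappa\|\le\|\kappa|_{H_1}\|=\|\kappa|_H\|=\|\kappa|_S\|.\tag{5.1}$$

Mostow's theorem [Mos] states that a Cartan involution of a semisimple subalgebra of a real semisimple Lie algebra extends to a Cartan involution of the whole algebra. The Lie algebra $\mathfrak s$ of $S$ has no compact ideals, so it lies in the sum of the noncompact simple ideals of $\mathfrak g$. We may thus choose $x_0$ so that $\theta$ restricts to a Cartan involution of $\mathfrak s$. Then $\mathfrak q:=\mathfrak s\cap\mathfrak p$ is a Lie triple system and $Sx_0=\mathcal X_{\mathfrak q}$. The class $\kappa|_S$ is represented by the restriction of the alternating function $c$ to this orbit, so $\|\kappa|_S\|\le A(\mathfrak q)$. By Proposition 2.2 and (5.1),
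$$A(\mathfrak p)=\|\kappa\|\le\|\kappa|_S\|\le A(\mathfrak q).$$
Hence $\mathfrak q$ is tight.

### 5.2. The Centralizer

Suppose that $g=k\exp X$ centralizes $S$, where $k\in K$ and $X\in\mathfrak p$. Since $\theta\mathfrak s=\mathfrak s$, both
$$\operatorname{Ad}(g)=\operatorname{Ad}(k)e^{\operatorname{ad}X}\quad\text{and}\quad\theta\operatorname{Ad}(g)\theta=\operatorname{Ad}(k)e^{-\operatorname{ad}X}$$
fix $\mathfrak s$ pointwise, and hence so does $e^{2\operatorname{ad}X}$. As $\operatorname{ad}X$ is self-adjoint, this forces $[X,\mathfrak s]=0$. Theorem 4.1(1) gives $X=0$. Thus
$$\mathcal Z_G(H)\subset\mathcal Z_G(S)\subset K,\tag{5.2}$$
which proves (2).

### 5.3. Reductivity

The following trace computation is a version of the moment map argument of Kempf and Ness [KN].

Let $\mathbf U$ be the unipotent radical of $\mathbf H$, which is defined over $\mathbb R$, and let $\mathfrak n$ be the center of the Lie algebra of $\mathbf U(\mathbb R)$. Then $\mathfrak n$ is an abelian ideal of the Lie algebra of $H$. A nonzero nilpotent Lie algebra has nonzero center, so it suffices to show that $\mathfrak n=0$.

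Let $P:\mathfrak g\to\mathfrak g$ be the orthogonal projection onto $\mathfrak n$, and define $X\in\mathfrak g$ by
$$B(X,Y)=\operatorname{tr}(P\operatorname{ad}Y)\qquad\text{for all }Y\in\mathfrak g .$$
The trace vanishes when $\operatorname{ad}Y$ is skew-adjoint, so $X\in\mathfrak p$. For $W\in\mathfrak q$, the self-adjoint operator $\operatorname{ad}W$ preserves $\mathfrak n$ and hence commutes with $P$. Therefore
$$B([X,W],Y)=\operatorname{tr}\big(P\,[\operatorname{ad}W,\operatorname{ad}Y]\big)=0\qquad\text{for all }Y\in\mathfrak g .$$
So $X$ commutes with $\mathfrak q$, and $X=0$ by Theorem 4.1(1).

Now let $N\in\mathfrak n$ and $T=\operatorname{ad}N$. We have $[T,T^*]=\operatorname{ad}[\theta N,N]$, and $TP=0$ because $\mathfrak n$ is abelian. Since $X=0$,
$$0=\operatorname{tr}\big(P\,[T,T^*]\big)=\operatorname{tr}(PTT^*P).$$
Thus $T^*P=0$, and in particular $[\theta N,N]=-T^*N=0$. The nilpotent operator $T$ is therefore normal, hence zero. The unipotent group $\exp(\mathbb RN)$ then lies in the compact center of $G$, which forces $N=0$. This proves (1).

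### 5.4. The Complex Structure

Since $H$ is reductive, $R$ centralizes $S$, so $R\subset K$ by (5.2). The center of $H$ is compact, again by (5.2), and the symmetric space of $H$ is $\mathcal Y=Hx_0=\mathcal X_{\mathfrak q}$.

Let $\mathfrak s_1,\dots,\mathfrak s_n$ be the simple ideals of $\mathfrak s$, let $\mathfrak q_i=\mathfrak s_i\cap\mathfrak p$, and let $\mathcal Y=\mathcal Y_1\times\dots\times\mathcal Y_n$ be the corresponding decomposition. By (2.1) the $\mathfrak q_i$ are pairwise $\omega$-orthogonal. By Theorem 4.1(2), $\omega$ therefore restricts to a nonzero invariant two-form on every $\mathcal Y_i$.

We use the following standard consequence of Schur's lemma (see [He, Ch. VIII]). An irreducible symmetric space of noncompact type with a nonzero two-form invariant under its connected isometry group is Hermitian. It has exactly two invariant complex structures, which are opposite, and its invariant two-forms are the multiples of the Kähler form. Applied to the $\mathcal Y_i$, this proves (3).

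Let $\pm J_i$ be the two complex structures on $\mathcal Y_i$. An $H$-invariant complex structure on $\mathcal Y$ preserves each $\mathfrak q_i=[\mathfrak s_i\cap\mathfrak k,\mathfrak q]$, so these structures are exactly the sums $\bigoplus\epsilon_iJ_i$ with $\epsilon_i=\pm1$. If $\omega_i$ is the Kähler form of $(\mathcal Y_i,J_i)$, then $\omega|_{\mathcal Y}=\sum\lambda_i\omega_i$ with all $\lambda_i\ne0$, and so
$$\kappa|_H=\sum_{i=1}^n\lambda_i\,\kappa^{\rm b}_{H,i}.$$
Replacing $J_i$ by $-J_i$ changes the sign of $\kappa^{\rm b}_{H,i}$. The inclusion $H\to G$ is thus positive for $\bigoplus\epsilon_iJ_i$ if and only if $\epsilon_i=\operatorname{sign}\lambda_i$ for all $i$. It is tight by (5.1), whichever structure is chosen. This proves (4) and completes the proof of Theorem 2. ∎

## Appendix A. The Norm and the Area of Triangles

Proposition 2.2 is obtained in [BIW1] by computing both sides. The argument below computes neither. Geodesic symmetries play in it the role that double ergodicity plays in [BM]: they force invariant functions of two variables to be symmetric.

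*Proof of Proposition 2.2.* As $c$ is alternating, $\|\kappa^{\rm b}_G\|\le\sup|c|=\sup c$. Conversely, any representative of $\kappa^{\rm b}_G$ has the form
$$b(g_0,g_1,g_2)=c(g_0x_0,g_1x_0,g_2x_0)+f(g_1,g_2)-f(g_0,g_2)+f(g_0,g_1),$$
with $f$ bounded, continuous and left invariant. Define a $G$-invariant function on $\mathcal X^2$ by
$$F(gx_0,hx_0):=\int_{K\times K}f(gk,hk')\,dk\,dk',$$
using the Haar probability measure. Averaging $b$ on the right over $K^3$ gives
$$\big|c(x,y,z)+F(y,z)-F(x,z)+F(x,y)\big|\le\|b\|_\infty\qquad\text{for all }x,y,z\in\mathcal X.\tag{A.1}$$

Any two points of $\mathcal X$ are exchanged by the geodesic symmetry at their midpoint, and this symmetry is induced by a conjugate of $\exp(\pi Z)\in G$. Hence $F$ is symmetric. Exchanging $x$ and $z$ in (A.1) therefore changes the sign of $c(x,y,z)$ and leaves the sum of the other three terms unchanged. The two inequalities together give $|c(x,y,z)|\le\|b\|_\infty$. Taking the infimum over $b$ finishes the proof. ∎

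The same proof applies to any linear combination of the Kähler forms of the irreducible factors. A nonzero combination thus defines a class of positive norm, which gives the linear independence used in the definition of positivity.
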